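\documentclass[aps,pre,onecolumn,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Role of cloning in the ageing of mean field glassy systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The dynamical TAP approach describes a glass through its local magnetisations, the spins averaged over the thermal noise at fixed initial configuration. Biroli proposed that, if this configuration is taken late in the relaxation, the magnetisations drift along the flat directions of the TAP free energy and that this drift represents ageing. In this paper we analyse the dynamical TAP equations at large times without any Ansatz, and we find a different behaviour at every positive temperature.\\
For all spherical models with interactions of order three or more, and for every waiting time, we prove that the magnetisations remain forever in a compact set, so that they cannot age. The overlap between two clones of the system vanishes at large times if and only if the correlation does. For the $p$-spin model we prove that both vanish, which is the type II ageing predicted by Barrat, Burioni and M\'ezard. Finally, we show that no non-negative solution of the equations has the asymptotic form proposed by Biroli, whatever the initial condition and the applied fields.
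\end{abstract}

\maketitle

\section{Introduction}

A system that ages keeps moving away from the configurations it has visited. There are two simple ways in which a free energy landscape can produce this. The system may slide along one long valley, or it may meet an endless series of forks at which the thermal noise chooses the way. To distinguish them one makes two copies, or clones, of the system at a waiting time and lets them evolve with independent noises \cite{CD,BBM}. Consider for example the spherical model with two-spin interactions. There the correlation decays to zero while the clones keep a finite overlap \cite{CD}, as they would in a valley. For the spherical $p$-spin model with $p\geq3$, Barrat, Burioni and M\'ezard argued within an ageing Ansatz that the clones separate completely. They called this type II ageing \cite{BBM}.

In mean field models the landscape is the free energy of Thouless, Anderson and Palmer (TAP) \cite{TAP,KPV}, a function of the local magnetisations. Biroli derived dynamical equations for these magnetisations and grouped their asymptotic solutions in three classes \cite{B1,B2}. The first describes equilibration in a stable state. The second is the ageing solution of Cugliandolo and Kurchan \cite{CK}, with vanishing magnetisations. In the third the magnetisations stay on the threshold states and age together with the system. He associated this solution with an initial configuration taken late in the relaxation, or with suitable vanishing fields, which were meant to prevent the clones from separating. It is the basis of his conclusion that ageing is a gradient descent along flat directions under a vanishing drift, as at zero temperature \cite{KL}.

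These solutions are found by dropping time derivatives and noise terms, so one does not know which of them are reached. The rigorous results we know of do not settle the question. The limiting equations have been derived \cite{BDG,Sellke}, and their large time behaviour is known at high temperature \cite{DGM}. The threshold energy is reached in the limit of low temperature \cite{Sellke}, and the dynamics does not find stable wells \cite{HS2}. For mixtures of interactions it is still debated whether the initial condition is forgotten \cite{FFR,FZ,LSD,CR,LCLR}.

In this paper we determine the large time behaviour of the magnetisations directly from the equations. We prove that they do not age, that in the $p$-spin model they tend to zero, and that the third class of solutions is not realised. The main tool is a bound, uniform in time, on the sensitivity of the magnetisations to the initial configuration. In finite dimension such bounds are known as reverse Poincar\'e inequalities \cite{BGL}.

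\section{The TAP approach}

\subsection{Dynamical TAP equations}

We consider $N$ spins on the sphere $\sum_iS_i^2=N$. The Hamiltonian is centred and Gaussian, with covariance $N\xi(S\cdot S'/N)$, where
\[
\xi(q)=\sum_{p\geq3}a_p^2\,q^p
\]
is a non-zero polynomial. The $p$-spin model corresponds to $\xi(q)=q^p/2$. The dynamics is the diffusion on the sphere with generator $\nabla^2-\beta\nabla H\cdot\nabla$, where $0<\beta<\infty$. Its noise is the tangential part of $\sqrt2\,dB$, with $B$ a standard Brownian motion, and $S(0)$ is uniformly distributed.

For $N\to\infty$ the correlation $C$ and the response $R$ satisfy, for $t>t'$ \cite{CHS,CK},
\begin{align}
(\partial_t+\lambda(t))R(t,t')&=\int_{t'}^t M(t,u)R(u,t')\,du,\qquad M(t,u)=\beta^2\xi''(C(t,u))R(t,u),\label{R}\\
(\partial_t+\lambda(t))C(t,t')&=\int_0^t M(t,u)C(u,t')\,du+\beta^2\int_0^{t'}\xi'(C(t,u))R(t',u)\,du,\label{C}\\
\lambda(t)&=1+\beta^2\int_0^t\big(\xi'(C)+C\xi''(C)\big)(t,u)\,R(t,u)\,du.\label{lam}
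\end{align}
Here $C$ is symmetric, $C(t,t)=R(t,t)=1$, and $R(t,t')=0$ for $t<t'$. This system has a unique locally bounded solution, which satisfies $0\leq C\leq1$ and $R\geq0$ \cite[Prop.~1.1]{DGM}. By (\ref{R}), $R(t,t')\geq\exp(-\int_{t'}^t\lambda)>0$ for $t\geq t'$.

Now take the configuration reached at time $s$ as initial condition. Let $m_i(t)$ be the average of $S_i(t)$ over the later noise, and let $Q_s(t,t')$ be the limit of $N^{-1}\sum_im_i(t)m_i(t')$. This is also the overlap between two clones made at time $s$. With $\Delta=C-Q_s$, the dynamical TAP equations \cite{B1,B2} consist of (\ref{R}) and of
\begin{align}
(\partial_t+\lambda(t))\Delta(t,t')&=2R(t',t)+\int_s^tM(t,u)\Delta(u,t')\,du
+\beta^2\int_s^{t'}\big(\xi'(C)-\xi'(Q_s)\big)(t,u)\,R(t',u)\,du,\label{D}\\
(\partial_t+\lambda(t))m_i(t)&=\beta h_i(t)-\beta\,\partial_iH(m(t))
+\beta^2\int_s^t\big(\xi''(C)-\xi''(Q_s)\big)(t,u)\,R(t,u)\,m_i(u)\,du,\label{m}
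\end{align}
for $t,t'\geq s$. We set $\Delta=0$ when one of the two times is at most $s$. The fields $h_i$ are zero except in Theorem 3. As in \cite{B1,B2}, we take these equations as the definition of the infinite system. In particular $Q_s$ is defined by (\ref{D}), and we do not rederive its interpretation at finite $N$.

It is convenient to use integral forms. For a kernel $G$ write
\[
[G](t,t')=\int_0^t\!du\int_0^{t'}\!du'\,R(t,u)\,G(u,u')\,R(t',u').
\]
Since $R$ is the Green function of $\partial_t+\lambda-M$, equations (\ref{D}) and (\ref{C}) become
\begin{align}
\Delta(t,t')&=2\int_s^\infty R(t,u)R(t',u)\,du+\beta^2[\xi'(C)-\xi'(Q_s)](t,t'),\label{Di}\\
C(t,t')&=R(t,0)R(t',0)+2\int_0^\infty R(t,u)R(t',u)\,du+\beta^2[\xi'(C)](t,t').\label{Ci}
\end{align}
To check (\ref{Ci}), apply $\partial_t+\lambda-M$ to both sides for $t>t'$, and use (\ref{lam}) on the diagonal. The difference of the two sides solves a homogeneous Volterra system with zero initial value, so it vanishes. By Gronwall's lemma, each of these integral equations has at most one locally bounded solution for given data, and this solution depends continuously on the data.

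\subsection{Tree expansion}

We now write $C$ and $Q_s$ as scalar products of explicit vectors. The construction is a continuous time version of the tree bases used for iterative algorithms \cite{MW,JP}.

Let $\mathfrak h=\mathbb R\oplus L^2(\mathbb R_+)$. The first summand stands for the initial condition and the second for the noise. Consider finite rooted planar trees in which each internal vertex has $p-1$ children, for some $p$ with $a_p\neq0$. The single leaf counts as a tree of depth zero. Let $\ell(\tau)$ be the number of leaves of $\tau$, and set
\[
\mathcal H=\bigoplus_\tau\mathfrak h^{\otimes\ell(\tau)} .
\]
Joining $p-1$ trees under a new root identifies $\bigoplus_p\mathcal H^{\otimes(p-1)}$ with the orthogonal complement of $\mathfrak h$ in $\mathcal H$. We may therefore define
\[
F(z)=\bigoplus_p\sqrt p\,|a_p|\,z^{\otimes(p-1)}\in\mathcal H,\qquad\text{so that}\quad \langle F(z),F(z')\rangle=\xi'(\langle z,z'\rangle).
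\]
If $P_k$ is the projection on trees of depth at most $k$, then $P_{k+1}F(z)=F(P_kz)$. Hence the equation
\begin{equation}
x_t=w_t+\beta\int_0^tR(t,u)F(x_u)\,du,\qquad w_t=\big(R(t,0),\sqrt2\,R(t,\cdot)\big)\in\mathfrak h,\label{x}
\end{equation}
determines $P_kx_t$ by induction on $k$. The kernels $\langle P_kx_t,P_kx_{t'}\rangle$ increase with $k$, and by induction they are bounded by $C$. Their limit solves (\ref{Ci}). Thus $x_t\in\mathcal H$ and $\langle x_t,x_{t'}\rangle=C(t,t')$. All components of $x_t$ are non-negative functions. They are strictly positive when every leaf carries either the initial label or a time smaller than $t$.

For a contraction $A$ of $\mathfrak h$, let $\Gamma(A)$ act as $A$ on every leaf. Then $\Gamma(A)F(z)=F(\Gamma(A)z)$, so the kernel $Q^A(t,t')=\langle\Gamma(A)x_t,\Gamma(A)x_{t'}\rangle$ solves
\begin{equation}
Q^A(t,t')=\langle Aw_t,Aw_{t'}\rangle+\beta^2[\xi'(Q^A)](t,t').\label{QA}
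\end{equation}
Let $\pi_s$ be the projection of $\mathfrak h$ on $\mathbb R\oplus L^2[0,s]$, and define the magnetisation vector
\[
m_s(t)=\Gamma(\pi_s)\,x_t .
\]
It equals $x_t$ for $t\leq s$. Subtracting (\ref{QA}) with $A=\pi_s$ from (\ref{Ci}) gives (\ref{Di}). Therefore
\[
Q_s(t,t')=\langle m_s(t),m_s(t')\rangle ,
\]
and $0\leq Q_s\leq Q_\sigma\leq C$ for $s\leq\sigma$. In words, averaging over the later noise removes every tree with a leaf later than $s$.

\subsection{Asymptotic analysis}

In \cite{B1,B2} slow dynamics is described by the Ansatz $Q(t,t)\to q'$ and $Q(t,yt)\to q'Q_{ag}(y)$, where $0<y\leq1$ and $Q_{ag}(1)=1$. In the third class of solutions, $q'$ equals the overlap $q$ of the threshold states and $Q_{ag}$ equals the ageing part of the correlation. The latter is a power of $y$ \cite{CK}. Our results are the following.

\begin{itemize}
\item {\bf Theorem 1.} {\it For every $\xi$ as above, every $\beta\in(0,\infty)$ and every $s\geq0$, the set $\{m_s(t):t\geq0\}$ has compact closure in $\mathcal H$. Consequently:

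(i) If $Q_s$ obeys the above Ansatz with $Q_{ag}$ non-decreasing, in any parametrisation of time, then $q'=0$ or $Q_{ag}\equiv1$.

(ii) For $s>0$ there is a function $\omega_s$, with $\omega_s(\epsilon)\to0$ as $\epsilon\to0$, such that for all $t\geq s$}
\[
C(t,s)^2\leq Q_s(t,t)\leq\omega_s\big(C(t,s)\big).
\]

\item {\bf Theorem 2.} {\it For the $p$-spin model with $p\geq3$, every $\beta\in(0,\infty)$ and every $s\geq0$,}
\[
\lim_{t\to\infty}Q_s(t,t)=0 .
\]

\item {\bf Theorem 3.} {\it For the $p$-spin model with $p\geq3$, let $(R,C,Q,\lambda)$ be any continuous solution of (\ref{R}) and (\ref{D}) with $s=0$ and $C(t,t)=1$. If $p$ is odd, assume that $C,Q\geq0$. Let $\theta$ be a continuous increasing function with $\theta(t)\to\infty$ and $\theta(t+1)-\theta(t)\to0$. Let $X>0$, and let $q\in(0,1)$ satisfy $\beta^2(1-q)^2\xi''(q)=1$. Then the following three properties cannot all hold:}
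\begin{align}
&\lim_{L\to\infty}\lim_{t\to\infty}\int_{t-L}^tR(t,u)\,du=1-q,\label{Ha}\\
&Q(t,t')-q\,e^{-|\theta(t)-\theta(t')|}\to0\quad\text{as }t,t'\to\infty,\text{ uniformly for }|\theta(t)-\theta(t')|\leq2,\label{Hb}\\
&\lim_{t\to\infty}\int_{a\leq\theta(t)-\theta(u)\leq b}R(t,u)\,du=Xq\,(e^{-a}-e^{-b})\quad\text{for all }0<a<b .\label{Hc}
\end{align}
\end{itemize}

Properties (\ref{Ha})--(\ref{Hc}) are those of the third class, for which $X=(p-2)(1-q)/q$ and $\theta$ is a multiple of $\ln t$, or any reparametrisation of it. The fields and the initial configuration do not appear explicitly in (\ref{R}) and (\ref{D}), so Theorem 3 covers every choice of them. We prove the three theorems in turn.

\subsubsection{Compactness of the magnetisations.}

The idea is to count leaves. The mean number of leaves in $m_s(t)$ measures its sensitivity to the early noise. We compare it with the sensitivity to the noise just after $s$, which is bounded because the variance of a spin is at most one.

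Fix $\sigma\leq t$. Linearising (\ref{QA}) around $Q_\sigma$ leads to the operators
\[
\mathcal LG=\beta^2[\xi''(Q_\sigma)G],\qquad\mathcal S=\sum_{n\geq0}\mathcal L^n .
\]
The series converges on bounded time intervals. Set
\[
e_v=\bigoplus_p\sqrt{p(p-1)}\,|a_p|\,m_\sigma(v)^{\otimes(p-2)},\qquad\text{so that}\quad\langle e_v,e_{v'}\rangle=\xi''(Q_\sigma(v,v')).
\]
In the tensor algebra over these vectors, define $j(u)=\bigoplus_{n\geq0}j_n(u)$ for $u\leq t$ by
\[
j_0(u)=R(t,u),\qquad j_n(u)=\beta\int_u^tR(v,u)\;e_v\otimes j_{n-1}(v)\,dv .
\]
The norm of $j_n(u)$ is at most $K^{n+1}/n!$ for some $K$ depending on $t$, so the sum converges. Comparing term by term,
\begin{equation}
\langle j(u),j(u')\rangle=(\mathcal SG_{u,u'})(t,t),\qquad G_{u,u'}(v,v')=R(v,u)R(v',u').\label{jj}
\end{equation}

{\it An evolution equation for $j$.} As a Green function, $R$ also solves the adjoint of (\ref{R}),
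\begin{equation}
(-\partial_u+\lambda(u))R(v,u)=\int_u^vR(v,v')M(v',u)\,dv' .\label{adj}
\end{equation}
It follows that
\[
(-\partial_u+\lambda(u))\,j_n(u)=\beta\,e_u\otimes j_{n-1}(u)+\int_u^tM(v,u)\,j_n(v)\,dv ,
\]
with $j_{-1}=0$. Let $b_u^\dagger f=e_u\otimes f$, and let $b_u$ be its adjoint. For $u\leq\sigma$ we have $\langle e_u,e_v\rangle=\xi''(C(v,u))$, so the last integral equals $\beta\,b_uj_{n+1}(u)$. Hence
\begin{equation}
-\partial_uj(u)=\big(\beta(b_u+b_u^\dagger)-\lambda(u)\big)j(u),\qquad 0\leq u\leq\sigma .\label{jeq}
\end{equation}
This is an operator form of the expansion of $R$ in non-crossing pairings \cite{GM}. Since $\|b_u\|^2=\xi''(1)$ and $\lambda\geq0$, we obtain, with $\kappa=2\beta\sqrt{\xi''(1)}$,
\begin{equation}
|j(u)|\leq e^{\kappa(\sigma-u)}|j(\sigma)|,\qquad|\partial_uj(u)|\leq(\kappa+\lambda(u))\,|j(u)|,\qquad 0\leq u\leq\sigma .\label{har}
\end{equation}

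{\it Choice of $\sigma$.} Let $t\geq s+1$. For $\sigma<\sigma'\leq t$, equation (\ref{QA}) and the convexity of $\xi'$ on $[0,1]$ give
\[
Q_{\sigma'}-Q_\sigma\geq2\int_\sigma^{\sigma'}G_{u,u}\,du+\mathcal L(Q_{\sigma'}-Q_\sigma).
\]
All terms are non-negative, so we may iterate and use (\ref{jj}):
\[
Q_{\sigma'}(t,t)-Q_\sigma(t,t)\geq2\int_\sigma^{\sigma'}|j(u)|^2\,du .
\]
The function $\sigma\mapsto Q_\sigma(t,t)$ is non-decreasing and takes values in $[0,1]$. It therefore has a derivative at most one at some $\sigma\in(s,s+1)$. We fix this $\sigma$, which may depend on $t$. Letting $\sigma'\downarrow\sigma$, we find
\begin{equation}
|j(\sigma)|^2\leq1/2 .\label{half}
\end{equation}

{\it Counting leaves.} For an orthogonal projection $\Lambda\leq\pi_\sigma$ of $\mathfrak h$, let $\mathcal N_\Lambda$ be the sum over the leaves of $\Lambda$ acting on that leaf. Take $A=e^{-\epsilon\Lambda/2}\pi_\sigma$ in (\ref{QA}). Then
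\[
Q^A(t,t)=\langle m_\sigma(t),e^{-\epsilon\mathcal N_\Lambda}m_\sigma(t)\rangle .
\]
We differentiate at $\epsilon=0^+$, using monotone convergence in this formula and linearisation in (\ref{QA}). With (\ref{jj}) we get
\begin{equation}
\langle m_\sigma(t),\mathcal N_\Lambda m_\sigma(t)\rangle=\big(\mathcal S\langle w_\cdot,\Lambda w_\cdot\rangle\big)(t,t)=\big|(\Lambda\otimes1)\big(j(0),\sqrt2\,j(\cdot)\big)\big|^2 .\label{count}
\end{equation}
We use two projections $\Lambda$. Both commute with $\pi_s$, so the left side of (\ref{count}) can only decrease when $m_\sigma(t)$ is replaced by $m_s(t)=\Gamma(\pi_s)m_\sigma(t)$.

First take $\Lambda=\pi_\sigma$, for which $\mathcal N_\Lambda$ acts on $m_s(t)$ as the number of leaves $\ell$. By (\ref{har}) and (\ref{half}),
\begin{equation}
\langle m_s(t),\ell\,m_s(t)\rangle\leq|j(0)|^2+2\int_0^\sigma|j(u)|^2du\leq K_s,\qquad K_s=(s+2)\,e^{2\kappa(s+1)} .\label{leaves}
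\end{equation}
This is the central estimate: $K_s$ does not depend on $t$.

Next, divide $[0,s]$ into $k$ equal intervals. Let $\pi$ project on the sum of $\mathbb R$ and of the functions on $[0,s]$ that are constant on each interval, and take $\Lambda=\pi_s-\pi$. The right side of (\ref{count}) is then at most
\[
2s\,(s/k)^2\sup_{u\leq s}|\partial_uj(u)|^2\leq K_s'/k^2 ,
\]
where by (\ref{har}) and (\ref{half}) the constant $K_s'$ does not depend on $t$. On the range of $\Gamma(\pi_s)$ we have $1-\Gamma(\pi)\leq\mathcal N_\Lambda$.

Let $\Pi$ be the product of $\Gamma(\pi)$ and of the projection on trees with at most $n$ leaves. The two estimates give
\[
|m_s(t)-\Pi m_s(t)|^2\leq\frac{K_s}{n}+\frac{K_s'}{k^2}\qquad\text{for all }t\geq s+1 .
\]
Every internal vertex has at least two children, so only finitely many trees have at most $n$ leaves. Hence $\Pi$ has finite rank. As $|m_s(t)|\leq1$ and $m_s$ is continuous on $[0,s+1]$, the trajectory has compact closure $\mathcal K_s$.

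{\it Proof of (i).} For each $\epsilon>0$ there is an integer $J$ such that, among any $J+1$ points of $\mathcal K_s$, two are at squared distance at most $\epsilon$. Apply this to the times $t,yt,\dots,y^Jt$ and let $t\to\infty$. We get $2q'(1-Q_{ag}(y^i))\leq\epsilon$ for some $i\geq1$, and by monotonicity for $i=1$. Since $\epsilon$ is arbitrary, $q'(1-Q_{ag}(y))=0$. The parametrisation of time plays no role in this argument.

{\it Proof of (ii).} We have $C(t,s)=\langle m_s(t),x_s\rangle$ and $|x_s|=1$, which gives the lower bound. Every $z\in\mathcal K_s$ has non-negative components, supported on leaves with the initial label or with times in $[0,s]$. The components of $x_s$ are positive almost everywhere on this set. Thus $\langle z,x_s\rangle=0$ forces $z=0$. By compactness, the function
\[
\omega_s(\epsilon)=\sup\{|z|^2:z\in\mathcal K_s\cup\{0\},\ \langle z,x_s\rangle\leq\epsilon\}
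\]
tends to zero with $\epsilon$. This proves Theorem 1.

\subsubsection{Weak ergodicity breaking.}

We now specialise to the $p$-spin model. By (\ref{leaves}), deep trees carry little of the norm of $m_s(t)$. It remains to show that trees of bounded depth also disappear. We shall see that at late times the system has an energy that vectors with weight on shallow trees cannot reach.

{\it A bound on the energy.} For $z\in\mathcal H$ put
\[
E(z)=\langle z,F(z)\rangle,\qquad\mathcal A(q)=\int_0^q\sqrt{\xi''(u)}\,du=\frac2p\,q\sqrt{\xi''(q)} .
\]
The quantity $E(x_t)$ is minus the energy per spin. The function $\mathcal A$ is the threshold known from optimisation algorithms \cite{Subag,HS1}. We need the corresponding inequality together with a remainder:
\begin{equation}
\mathcal A(|P_kz|^2)\leq(k+1)(k+2)\,\big(\mathcal A(|z|^2)-E(z)\big)\qquad\text{for all }k\geq0 .\label{alg}
\end{equation}
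To prove it, let $q_k=|P_kz|^2$ and $\alpha_k=\mathcal A(q_k)-\mathcal A(q_{k-1})$, with $q_{-1}=\alpha_{-1}=0$. Since $\xi''$ is increasing, the component of $F(z)$ at depth $k+1$ has squared norm
\[
\xi'(q_k)-\xi'(q_{k-1})\leq\alpha_k\sqrt{\xi''(q_k)} .
\]
For the same reason, the squared norm $q_{k+1}-q_k$ of the component of $z$ at that depth satisfies $(q_{k+1}-q_k)\sqrt{\xi''(q_k)}\leq\alpha_{k+1}$. The Cauchy--Schwarz inequality at each depth gives
\[
E(z)\leq\sum_{k\geq0}\sqrt{\alpha_k\alpha_{k+1}}=\mathcal A(|z|^2)-\frac12\sum_{k\geq0}\big(\sqrt{\alpha_k}-\sqrt{\alpha_{k-1}}\big)^2 .
\]
Hence $\alpha_i\leq2(i+1)(\mathcal A(|z|^2)-E(z))$. Summing over $i\leq k$ yields (\ref{alg}).

{\it Quasi-equilibrium.} We use the entropy production argument of Cugliandolo, Dean and Kurchan \cite{CDK}. This is the only step made at finite $N$, and it relies on two published facts. First, for fixed $u\leq t$,
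\[
\frac{S(t)\cdot S(u)}N\to C(t,u),\qquad\frac{S(t)\cdot B(u)}{\sqrt2N}\to\int_0^uR(t,v)\,dv
\]
in probability \cite{BDG,DGM,Sellke}. Second, there is a constant $K$ such that, with probability tending to one, $|H|\leq KN$ and the Hessian of $H$ has norm at most $K$ on the whole sphere \cite{Sellke}.

Fix such an $H$, and let $\mathbb E$ denote the average over the initial condition and the noise. Let $f_u$ be the density of $S(u)$ with respect to the Gibbs measure, and put $I(u)=N^{-1}\mathbb E|\nabla\ln f_u|^2$. The relative entropy starts below $2\beta KN$, is non-negative, and decreases at rate $NI(u)$. Thus $\int_0^\infty I\leq2\beta K$.

For a smooth function $\Phi$, integration by parts gives $\partial_u\mathbb E\,\Phi(S(u))=-\mathbb E\,\nabla\Phi\cdot\nabla\ln f_u$. Take $\Phi(S)=N^{-1}S\cdot\mathbb E[S(\tau)|S(0)=S]$. The gradient bound for diffusion semigroups \cite{BGL} shows that $|\nabla\Phi|\leq(1+e^{\beta K\tau})/\sqrt N$. Hence
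\begin{equation}
\big|\partial_u\,N^{-1}\mathbb E\,S(u+\tau)\cdot S(u)\big|\leq(1+e^{\beta K\tau})\sqrt{I(u)} .\label{tti}
\end{equation}
Now let $g_i(u,S)=\mathbb E[S_i(t)|S(u)=S]$. It\^o's formula and the same integration by parts give
\[
\partial_u\mathbb E\,S_i(t)S_i(u)=\mathbb E(\nabla g_i)_i-\mathbb E\,g_i(\nabla\ln f_u)_i,\qquad
\partial_u\mathbb E\,S_i(t)B_i(u)=\sqrt2\,\mathbb E(\nabla g_i)_i .
\]
Summing over $i$ and using $\sum_ig_i^2\leq N$, we find
\begin{equation}
\big|\partial_u\,N^{-1}\mathbb E\,S(t)\cdot\big(S(u)-B(u)/\sqrt2\big)\big|\leq\sqrt{I(u)} .\label{fdt}
\end{equation}
Integrate (\ref{tti}) and (\ref{fdt}) over finitely many disjoint intervals $[u,u']$ of length at most $L$. On each interval choose any $\tau\leq L$ and any $t\geq u'$. By the Cauchy--Schwarz inequality, the sum of the squared increments is bounded by a constant that depends only on $L$, $\beta$ and $K$. This bound survives the average over $H$ and the limit $N\to\infty$, because the random variables involved are bounded in $L^2$. So only finitely many disjoint intervals can have an increment above a given size. Therefore, as $u\to\infty$,
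\begin{equation}
C(u'+\tau,u')-C(u+\tau,u)\to0,\qquad C(t,u')-C(t,u)-\int_u^{u'}R(t,v)\,dv\to0,\label{qe}
\end{equation}
uniformly for $0\leq u'-u\leq L$, $0\leq\tau\leq L$ and $t\geq u'$.

{\it The limit at finite time differences.} For the $p$-spin model, (\ref{lam}) and (\ref{x}) give
\begin{equation}
\lambda(t)=1+p\beta E(x_t),\label{lamE}
\end{equation}
so $\lambda$ is bounded. From (\ref{har}) with $\sigma=t$ we have $R(t,u)\leq e^{\kappa(t-u)}$. By (\ref{R}) and (\ref{adj}), $R$ is then Lipschitz on each strip $0\leq t-u\leq L$.

Take any sequence $t_n\to\infty$. By the Arzel\`a--Ascoli theorem and (\ref{qe}), along a subsequence and locally uniformly in $a\geq b$,
\[
R(t_n+a,t_n+b)\to r(a-b),\qquad C(t_n+a,t_n+b)\to c(a-b),\qquad r=-c' .
\]
Since $|x_t-x_u|^2=2-2C(t,u)$, equation (\ref{lamE}) allows us to assume that $\lambda(t_n+a)$ also converges locally uniformly. The limit of (\ref{R}) at equal times shows that this limit is the constant $\lambda_\infty=-r'(0)$. Thus
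\begin{equation}
r'+\lambda_\infty r=\Sigma*r,\qquad r(0)=1,\qquad\text{where}\quad D=\beta^2\xi'(c),\quad\Sigma=-D' .\label{req}
\end{equation}
The function $c$ is non-negative and decreases to some $q\in[0,1)$. In particular $r$ and $\Sigma$ are integrable. Integrating (\ref{req}) over $(0,\infty)$ gives
\begin{equation}
\lambda_\infty=\frac1{1-q}+\beta^2\big(\xi'(1)-\xi'(q)\big).\label{linf}
\end{equation}

{\it Clones at finite time differences.} Fix $L$ and put $s_n=t_n-L$. We claim that
\begin{equation}
Q_{s_n}(s_n+a,s_n+b)\to c(a+b)\qquad\text{uniformly for }a,b\in[0,L].\label{cab}
\end{equation}
This is the equilibrium relation of \cite{CD,BBM}. By continuity of (\ref{Di}) in its data, it suffices to check that $\Delta_\infty(a,b)=c(a-b)-c(a+b)$ solves the limit of (\ref{D}).

Extend $c$ and $D$ as even functions, set $r=0$ on the negative axis, and consider
\[
Z(\tau)=c'(\tau)+\lambda_\infty c(\tau)-2r(-\tau)-\int_0^\infty\Sigma(u)c(\tau-u)\,du-\int_0^\infty D(\tau+u)r(u)\,du .
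\]
Differentiation gives $Z'(\tau)=\mathrm{sign}(\tau)\,(\Sigma*r-r'-\lambda_\infty r)(|\tau|)=0$ for $\tau\neq0$. Also $Z(0^+)=Z(0^-)$, because $r(0)=1$. So $Z$ is constant. The identity $Z(a-b)=Z(a+b)$ is exactly equation (\ref{D}) for $\Delta_\infty$, apart from the additional terms
\[
-\int_0^\infty\Sigma(a+u)\,\Delta_\infty(u,b)\,du+\int_0^\infty D(a+u)\,\partial_u\Delta_\infty(u,b)\,du
\]
on the right side. They cancel after an integration by parts, since $\Delta_\infty(0,b)=\Delta_\infty(\infty,b)=0$. This proves (\ref{cab}).

{\it End of the proof.} Let $z=m_{s_n}(t_n)$. By (\ref{x}),
\[
E(x_{t_n})-E(z)=\beta\int_{s_n}^{t_n}R(t_n,u)\,\big(\xi'(C)-\xi'(Q_{s_n})\big)(t_n,u)\,du .
\]
Let $n\to\infty$ and then $L\to\infty$. By (\ref{cab}), $|z|^2\to q$, and the right side tends to
\[
\beta\big(\xi(1)-\xi(q)-(1-q)\xi'(q)\big).
\]
We now use (\ref{lamE}), (\ref{linf}) and the identities $p\xi(q)=q\xi'(q)$ and $(p-1)\xi'(q)=q\xi''(q)$. They give
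\begin{equation}
p\beta E(z)\ \to\ \frac q{1-q}+\beta^2q(1-q)\xi''(q)\ \geq\ 2\beta q\sqrt{\xi''(q)}=p\beta\mathcal A(q).\label{amgm}
\end{equation}
By (\ref{alg}), $|P_kz|\to0$ in this double limit, for every $k$.

For large $n$ we have $m_s(t_n)=\Gamma(\pi_s)z$, and so $|P_km_s(t_n)|\leq|P_kz|$. The left side does not depend on $L$, hence it tends to zero. A tree of depth greater than $k$ has more than $k$ leaves. Thus (\ref{leaves}) gives
\[
\limsup_{n\to\infty}Q_s(t_n,t_n)\leq K_s/k\qquad\text{for every }k .
\]
Every sequence of times tending to infinity therefore has a subsequence along which $Q_s(t,t)\to0$. This proves Theorem 2.

\subsubsection{Between true and weak ergodicity breaking.}

In the third class $\Delta$ vanishes in the ageing regime. This solves the asymptotic equations only because the noise term of (\ref{Di}) has been dropped. We show that the small contribution of that term is amplified without limit.

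Suppose that (\ref{Ha})--(\ref{Hc}) hold. Write (\ref{Di}) as
\begin{equation}
\Delta(t,t')=2\int_0^\infty R(t,u)R(t',u)\,du+[V\Delta](t,t'),\qquad V=\beta^2\int_0^1\xi''(Q+v\Delta)\,dv .\label{lin}
\end{equation}
Under our assumptions $V\geq0$, and $R(t,u)>0$ for $u\leq t$. Hence $\Delta(t,t')>0$ for $t,t'>0$. Wherever $Q\geq0$, it follows that $V\geq\beta^2\xi''(Q)$. Define
\[
W_n=\{t:n\leq\theta(t)\leq n+1\},\qquad\eta_n=\min_{W_n\times W_n}\Delta .
\]
For large $n$ we have $0<\eta_n\leq1$, since $\Delta(t,t)=1-Q(t,t)$. We shall prove that $\eta_{n+4}\geq2\eta_n$ for all large $n$, which is a contradiction.

Below, $n$ is large, and $c_1,c_2$ are positive constants that depend only on $p$, $\beta$, $q$ and $X$. The measures in (\ref{Hc}) are positive and their limit has a continuous density. So the convergence is uniform for $a,b$ in compact subsets of $(0,\infty)$.

By (\ref{Hb}), $V$ is bounded below by a positive constant on $W_n\times W_n$. Keep only this square in the double integral of (\ref{lin}). By (\ref{Hc}), it contributes at least $c_1\eta_n$ to $\Delta(u,u')$ whenever $\theta(u)$ and $\theta(u')$ lie in $[n+3/2,n+3]$.

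We now add the contribution of short time differences. Fix $\epsilon\in(0,1)$ and an integer $J\geq1/\epsilon$. By (\ref{Ha}), choose $L$ such that $\int_{u-L}^uR(u,v)\,dv\geq(1-\epsilon)(1-q)$ for all large $u$. Take $t,t'\in W_{n+2}$ and let $y=|\theta(t)-\theta(t')|$. Define
\[
d_i=\min\{\Delta(u,u'):\ t-iL\leq u\leq t,\ \ t'-iL\leq u'\leq t'\},\qquad0\leq i\leq J .
\]
The variation of $\theta$ over these intervals tends to zero. On these squares, (\ref{Hb}) and the condition $\beta^2(1-q)^2\xi''(q)=1$ therefore give
\[
(1-q)^2\,V\geq(1-\epsilon)\,e^{-(p-2)y} .
\]
The squares are disjoint from $W_n\times W_n$, so the two contributions add:
\[
d_i\geq c_1\eta_n+\rho\,d_{i+1}\quad(i<J),\qquad\rho=(1-\epsilon)^3e^{-(p-2)y} .
\]
Since $\rho^J\leq e^{-3}$ and $1-\rho\leq3\epsilon+py$, iteration yields
\begin{equation}
\Delta(t,t')\geq\frac{c_1\,\eta_n}{2\,\big(3\epsilon+p\,|\theta(t)-\theta(t')|\big)},\qquad t,t'\in W_{n+2} .\label{gain}
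\end{equation}

Finally, take both times in $W_{n+4}$ and keep only $W_{n+2}\times W_{n+2}$ in (\ref{lin}). In the variable $\theta(u)$, the limiting density of $R(t,u)\,du$ on $W_{n+2}$ is at least $Xqe^{-3}$. Inserting (\ref{gain}), we obtain
\[
\liminf_{n\to\infty}\frac{\eta_{n+4}}{\eta_n}\geq c_2\int_0^1\!\!\int_0^1\frac{da\,db}{3\epsilon+p\,|a-b|} .
\]
The right side diverges as $\epsilon\to0$. This proves Theorem 3.

\section{Free energy landscape and long-time dynamics}

Biroli describes the dynamical probability measure as a packet which both moves and splits \cite{B2}. The vector $m_s(t)$ is the centre of the packet issued from the configuration at time $s$. Theorem 1 states that this centre explores only a compact set, however large $s$ is. For any fixed distance, it can visit only finitely many points that far apart from one another. Since each internal vertex of a tree represents one coupling, (\ref{leaves}) also means that the centre is approximated at all times by a polynomial of bounded degree in the couplings. An unending decorrelation must therefore come from the splitting.

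In the $p$-spin model the centre tends to the origin. Thus every finite waiting time leads to vanishing magnetisations, as in the second class of solutions and not the third. Theorem 3 shows that other initial conditions or fields do not restore the third class. The reason is visible in (\ref{gain}). Marginal stability makes the fast fluctuations amplify any difference between two clones, and the ageing response carries the amplified difference to later times.

The landscape remains relevant if the packet is selected anew at each time. By (\ref{alg}), the inequality in (\ref{amgm}) must be an equality. Hence either $q=0$, or $\beta^2(1-q)^2\xi''(q)=1$. In the second case the magnetisation $m_{t-L}(t)$, for $1\ll L\ll t$, has the overlap and the energy of a threshold state, as predicted in \cite{CK}. What fails is the identification of this succession of states with the trajectory of a single packet.

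For mixed models, part (ii) of Theorem 1 shows that two properties usually discussed separately are equivalent. The clones separate completely exactly when the system forgets its configuration at the waiting time. A residual clone overlap is therefore a test of the strong ergodicity breaking discussed in \cite{FFR,FZ,LSD,CR}. We do not decide here which mixtures have it.

Neither positive temperature nor the exclusion of the two-spin model can be dropped. At zero temperature there is no noise, $Q_s=C$, and the picture of \cite{KL} applies. In the two-spin model the trees are chains with a single leaf, so (\ref{leaves}) does not limit their depth, and the clones do stay correlated \cite{CD}.

\section{Conclusions}

We have shown that, at positive temperature and with interactions of order three or more, the solution of the dynamical TAP equations cannot represent ageing as a drift of the local magnetisations. These stay in a compact set in every such model, and they tend to zero in the $p$-spin model. Ageing is carried by the cloning of the dynamical measure.

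Our constants grow with the waiting time $s$. We have therefore not determined how long two clones stay together when $s$ is large, and they may do so for a long transient. We expect that they separate as soon as the ageing decorrelation begins. For the $p$-spin model this would give $Q_s(t,t')\simeq C(t,s)C(t',s)/q$ in the ageing regime, but it remains a conjecture. It would also be interesting to extend Theorem 1 to mixtures that contain a two-spin term together with higher ones.

\end{document}
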